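\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\md}{mod}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Nak}{\mathcal N}
\newcommand{\sG}{{}_s\Gamma}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Components of Finite Complexity]{Auslander-Reiten Components of Finite Complexity over Self-Injective Special Multiserial Algebras}
\author{Claude}
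\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all stable Auslander-Reiten components of finite complexity over a self-injective special multiserial algebra, in any characteristic. Outside four families of algebras of Euclidean type, the non-periodic ones correspond to pairs of double-stepped Green walks joined by a path, and their modules, arrows and shapes can be read off from the pair. In every remaining component the translates of a module grow exponentially, at a rate no smaller than Lehmer's number. This bound is attained.
\end{abstract}
\maketitle

\section{Introduction}
The Auslander-Reiten quiver records the indecomposable modules of an algebra and the irreducible morphisms between them. For a wild algebra one cannot hope to list its components. If the algebra is self-injective, one can still ask for those of \emph{finite complexity}, in which the dimensions of the syzygies of a module grow at most polynomially.

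The model case is that of Brauer graph algebras. The possible shapes of their components were found in \cite{ES}, and certain periodic resolutions follow the Green walks around the graph (\cite{Green}, \cite{Rog}). Duffield \cite{D1} proved that the exceptional tubes of a representation-infinite Brauer graph algebra correspond to the double-stepped Green walks, the rank being the length of the walk. He also determined which simple modules lie in these tubes.

The correspondence has since been extended in two directions. Li and Liu \cite[Section 5.1]{LL} proved it for fractional Brauer graph algebras of type MS, which are special biserial but need not be symmetric. Duffield \cite{D3} considered symmetric special multiserial algebras, which are given by Brauer configurations (\cite{GS}) and are usually wild (\cite{D2}). He obtained a tube from each periodic double-stepped Green hyperwalk, together with further tubes of rank two. These results concern periodic components, and those of \cite{D3} are existence statements.

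In this paper we extend the correspondence to the non-periodic components, assuming neither that the algebra is symmetric nor that it is biserial. A self-injective special multiserial algebra has a configuration of polygons, some of which we call \emph{barriers}. A Green walk is \emph{closed} if it never runs into a barrier. We regard strings as morphisms in a groupoid which also contains the double Green step $\omega$. A \emph{link} is a class $\{\omega^iw^{\pm1}\omega^j: i,j\in\Z\}$, where $w$ is a string joining two closed walks and the class contains no maximal direct string. Thus a link is a pair of closed double-stepped walks together with a path between them, whose ends may slide along the walks. Precise definitions are in Section~\ref{Prelim}.

\begin{thm}\label{Main}
Let $A$ be a connected representation-infinite self-injective special multiserial algebra over an algebraically closed field $K$, and suppose $A$ is not a Euclidean star. The indecomposable non-projective modules of finite complexity form precisely the following pairwise distinct components of the stable Auslander-Reiten quiver $\sG_A$.
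\begin{enumerate}[label=(\alph*)]
\item One tube for each closed double-stepped Green walk, of rank equal to its length.
\item One non-periodic component for each link. If $w$ belongs to the link, then the group $\Lambda=\{(i,j):\omega^iw\omega^{-j}=w\}$ is zero or $\Z(p,-q)$ with $p,q>0$, and the shape of the component is as follows, where $\tilde D_3=\tilde A_{2,2}$.
\[
\begin{array}{c|cc}
&\Lambda=0&\Lambda=\Z(p,-q)\\ \hline
w^{-1}\notin\langle\omega\rangle w\langle\omega\rangle&\Z A_\infty^\infty&\Z\tilde A_{p,q}\\
w^{-1}\in\langle\omega\rangle w\langle\omega\rangle&\Z D_\infty&\Z\tilde D_{p+2}
\end{array}
\]
\item For each non-symmetric band, tubes of rank one indexed by $K\setminus\{0\}$. For each symmetric band, two tubes of rank two and tubes of rank one indexed by $K\setminus\{0,1\}$.
\end{enumerate}
The modules in (a) and (b) are indexed by the closed strings up to inversion, a string with $w=w^{-1}$ giving two modules. The arrows are given by $w\mapsto w\omega^{-1}$.
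\end{thm}

The excluded Euclidean stars have type $\tilde D_4$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$. Their components are given in Proposition~\ref{Stars}. Our second result shows that a uniform gap separates the components above from all others. Let $\lambda_0=1.17628\ldots$ be Lehmer's number, the largest real root of $t^{10}+t^9-t^7-t^6-t^5-t^4-t^3+t+1$.

\begin{thm}\label{Gap}
Let $M$ be an indecomposable non-projective module over a self-injective special multiserial algebra. Exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item $M$ is $\tau$-periodic.
\item $\dim\tau^nM$ is unbounded and is $O(n)$ as $n\to\infty$.
\item There is $c>0$ such that $\dim\tau^nM\ge c\lambda_0^n$ for all $n\geq0$.
\end{enumerate}
The number $\lambda_0$ cannot be increased, even for symmetric algebras.
\end{thm}

A special biserial algebra has no barriers, and Theorem~\ref{Main} then describes its whole stable quiver. For a Brauer graph $G$, let $\widetilde G$ be its universal cover branched according to the multiplicities. This is a planar tree, in which a lift of a vertex of valency $n$ and multiplicity $m$ has valency $mn$. Colour its vertices alternately black and white. Each double-stepped Green walk of $\widetilde G$ keeps to one colour.

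\begin{cor}\label{BGA}
The non-periodic stable components of a representation-infinite Brauer graph algebra correspond bijectively to the orbits, under deck transformations, of unordered pairs of double-stepped Green walks of $\widetilde G$ which have opposite colours and are not the two halves of one Green walk.
\end{cor}

Finally, we extend the criterion of \cite{D1} for a simple module to lie in a tube.

\begin{cor}\label{Simples}
Let $A$ be as in Theorem~\ref{Main}. The simple module $S(x)$ has finite complexity if and only if $x$ is not a barrier and the Green walks through $x$ are closed. In that case it lies in a tube if and only if $x$ is an edge, is not a prong of a fork, and has a germ carrying an arm.
\end{cor}

In the biserial case, Theorem~\ref{Main}(b) reorganises the hooks and cohooks of \cite{BR}. Related descriptions are given in \cite{Geiss1} by modules of minimal length, and in \cite{OPS} by arcs for derived categories of gentle algebras. In Section~\ref{Algorithm} we study the algebra left after the barriers are removed. Its indecomposable modules are covered by the theory of clans (\cite{CB}, see also \cite{Geiss2}). We give a direct proof, based on the functorial filtrations of \cite{GP}, because we need the fullness of a particular functor. In Section~\ref{Components} we show that resolutions of slow growth avoid the barriers, and deduce the results above. This uses subadditive functions in the manner of \cite{HPR} and \cite{Webb}. For radical cube zero, the relation between growth and eigenvalues of graphs appears in \cite{Benson}.

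\section{Preliminaries}\label{Prelim}
The field $K$ is algebraically closed. Algebras are basic and modules are finite dimensional right modules. Paths and permutations are composed from left to right.

\subsection{Stable components}
Let $A$ be self-injective with Nakayama functor $\Nak$, so that $\tau=\Nak\Omega^2$. Write $[X,Y]=\dim\underline{\Hom}(X,Y)$. Serre duality reads $[X,Y]=[Y,\Nak\Omega X]$. For an Auslander-Reiten triangle $\tau X\to E\to X\to$ and an indecomposable non-projective $Y$, we have
\begin{equation}\label{defect}
[Y,\tau X]+[Y,X]-[Y,E]=\delta_{Y,X}+\delta_{Y,\Omega X}.
\end{equation}
Hence, for any module $Y\cong\tau Y$, the function $[Y,-]$ is either zero or everywhere positive on a given component. On a tube it is a concave, and so non-decreasing, function of the quasi-length.

A component containing a $\tau$-periodic module is finite or a tube (\cite{HPR}). Any other component has the form $\Z\Delta$ and has no oriented cycles (\cite{Zhang}). If $A$ is connected, then $\sG_A$ has a finite component if and only if $A$ is representation-finite, and then it has no other component (\cite{ARS}). The quiver of irreducible morphisms of $\md(A/\soc A)$ is $\sG_A$, provided no simple module is projective.

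\subsection{Configurations}
An algebra $A=KQ/I$, with $I$ admissible, is \emph{special multiserial} if for each arrow $\alpha$ there is at most one arrow $\beta$ with $\alpha\beta\neq0$ and at most one arrow $\beta'$ with $\beta'\alpha\neq0$. From now on $A$ is connected, self-injective and special multiserial, with $\rad^2A\neq0$. Then no indecomposable projective has length two (\cite[Chapter X]{ARS}), so no arrow lies in the socle. Thus $\alpha\mapsto\beta$ is a permutation $\sigma$ of the arrows. Let $C_\alpha$ be the longest non-zero path starting with $\alpha$, let $N_\alpha$ be its length, and put $\alpha\nu=\alpha\sigma^{N_\alpha}$.

\begin{lem}\label{Structure}
The function $N$ is constant on $\sigma$-orbits. The non-zero paths other than the $C_\alpha$ form a basis of $A/\soc A$. A Nakayama automorphism permutes the arrows by $\nu^{\pm1}$, up to scalars.
\end{lem}
\begin{proof}
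Write $C_\alpha=\alpha p$. The left and right socles agree, so $p\notin\soc A$ and $N_{\alpha\sigma}\ge N_\alpha$. This proves the first claim. The non-zero paths ending in an arrow $\beta$ are suffixes of one another, and so are linearly independent. Multiplying an element of the socle on the right by each arrow gives the second claim. Finally, take a linear form $\phi$ which vanishes on the basis paths and on no $C_\alpha$. It is non-degenerate, and for a path $p$ each of $\phi(\alpha p)$ and $\phi(p\cdot\alpha\nu)$ is non-zero exactly when $\alpha p$ is the path $C_\alpha$.
\end{proof}

We call the arrows \emph{germs}, and write $\alpha_h$ for the element of $A$ given by a germ $h$. We identify $x\in Q_0$ with the set of germs starting at $x$, and call it a \emph{polygon}. Then $\nu$ permutes the polygons and $\soc P(x)=S(x\nu)$. If only one arrow starts at $x$, we add to $x$ a \emph{truncated} germ $h$. For this germ $N_h=1$, $\alpha_h$ spans $\soc P(x)$, and $h\sigma=h\nu$ is the truncated germ of $x\nu$. The $\sigma$-orbits are called \emph{vertices}. These data are essentially a fractional Brauer configuration (see \cite{LL}). We place no restriction on the scalars relating the $C_\alpha$.

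For $h\in x$, put $U_h=P(x)/\sum_{g\in x,\,g\neq h}\alpha_gA$ and $V_h=\rad U_h$. The module $U_h$ is uniserial, and its composition factors are given by the polygons of $h,h\sigma,\dots,h\sigma^{N_h-1}$. By the lemma,
\[
\alpha_hA\cong U_{h\sigma},\qquad \Nak U_h\cong U_{h\nu^{-1}},\qquad \rad P(x)/\soc P(x)\cong\bigoplus_{h\in x}V_h .
\]
A polygon $\{h,\bar h\}$ with two germs is an \emph{edge}. For such germs put $h\iota=\bar h$. The \emph{Green step} is $\gamma=\iota\sigma$ and the \emph{double step} is $\omega=\gamma^2\nu^{-1}$, wherever these are defined. If $h$ lies in an edge then $\Omega U_h\cong U_{h\gamma}$.

\subsection{Arms, forks and barriers}
\begin{defn}
We say recursively that $h$ \emph{carries an arm of size} $k$ if, for $0<j<N_h$, the germ $h\sigma^j$ lies in an edge whose other germ carries an arm of size $k_j$, and $k=\sum_j(k_j+1)$. In particular, a truncated germ carries an arm of size zero. The edges and vertices of the arm are those met in this recursion, beginning with the vertex of $h$.
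\end{defn}

Arms are the analogues of the exceptional subtrees of \cite{D1}. If $h$ carries an arm of size $k$, then
\begin{equation}\label{armwalk}
h\sigma\omega^k=h\nu,\qquad\text{and}\qquad \bar h\omega^{k+1}=\bar h\sigma\ \text{ if $h$ lies in an edge.}
\end{equation}
Indeed, the first identity gives $\bar h\omega^{k+1}=h\sigma\omega^k\gamma\nu^{-1}=h\gamma=\bar h\sigma$, and the second identity for smaller arms gives the first. The same induction shows that $\bar h\gamma^i$ lies at a vertex of the arm for $1\le i\le 2k+1$.

\begin{defn}
A \emph{fork} is a polygon $\{h,h_1,h_2\}$ in which $h_1$ and $h_2$ carry arms of size one and $h$ carries no arm. The edges of these two arms are its \emph{prongs}. Any other polygon with at least three germs is a \emph{barrier}.

If every germ of some barrier carries an arm, then $A$ is a \emph{star}. Its \emph{type} is the star-shaped tree whose branch lengths are the sizes of these arms. A star is \emph{Dynkin} or \emph{Euclidean} if its type is.
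\end{defn}

\subsection{Green walks, strings and bands}
We form a graph $G$ in two steps. First delete the germs of all barriers. Replace $\sigma$ by the induced permutation, and $N_g$ by the number of surviving terms of $g,g\sigma,\dots,g\sigma^{N_g-1}$. This does not change $\nu$. A surviving germ is \emph{blocked} if its predecessor was deleted. Next, for each fork, identify $h_1,h_2$ to one germ $\bar h$, identify $h_1\sigma,h_2\sigma$ to one germ $f$ with $\bar f=f$, and discard the truncated germs of the prongs.

Now $\iota$ is an involution on all germs of $G$, commuting with $\nu$. A \emph{Green walk} is an orbit of $\gamma$, and a \emph{double-stepped Green walk} is an orbit of $\omega$. A germ is \emph{closed} if its Green walk contains no blocked germ, and a walk is closed if its germs are. The closed germs are permuted by $\gamma$ and $\nu$.

Let $\Pi$ be the groupoid whose objects are the germs of $G$, generated by morphisms $\sigma\colon g\to g\sigma$ and $\iota\colon g\to\bar g$, subject to $\iota^2=1$ and $\iota\nu=\nu\iota$. Here $\nu=\sigma^{N_g}$ at $g$. We define morphisms $\gamma=\iota\sigma$ and $\omega=\gamma^2\nu^{-1}$ as before.

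A \emph{word} of length $n\geq0$ is an expression $w=\iota\gamma^{\epsilon_1}\iota\cdots\gamma^{\epsilon_n}\iota$, with $\epsilon_i=\pm1$, together with a starting germ. It is a \emph{string} if it has no subword $\nu=(\iota\gamma)^N$ or $\nu^{-1}$. A string is \emph{closed} if its source and target are. The maximal direct string starting at $g$ is
\[
\mu_g=(\iota\gamma)^{N_g-1}\iota=\nu\gamma^{-1}.
\]
We often omit the subscript. A \emph{link} is a set of morphisms $\{\omega^iw^{\pm1}\omega^j:i,j\in\Z\}$, with $w$ a closed string, which contains no $\mu_g$. A \emph{band} is a periodic doubly infinite word all of whose finite subwords are strings, taken up to shift and inversion. It is \emph{symmetric} if its inverse is one of its shifts.

\begin{lem}\label{Normal}
Distinct strings are distinct morphisms of $\Pi$. More precisely, the strings starting at $g$ represent, once each, the classes modulo $\nu$ of those morphisms starting at $g$ which involve an odd number of factors $\iota$ when written in $\sigma$ and $\iota$.
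\end{lem}
\begin{proof}
We have $\gamma^{-1}w\gamma=\sigma^{-l_0}\iota\sigma^{l_1}\iota\sigma^{-l_2}\cdots\iota\sigma^{l_m}$, where $m$ is odd and the $l_i\geq1$ are the lengths of the runs in $(-1,\epsilon_1,\dots,\epsilon_n,1)$. The word is a string if and only if $l_0,l_m\le N$ and the other $l_i$ are less than $N$, where $N$ is taken at the relevant vertex. Modulo $\nu$, the groupoid is the free product of those generated by $\sigma$ and by $\iota$, with $\sigma^N=1=\iota^2$. The expressions above are exactly its normal forms with an odd number of factors $\iota$.
\end{proof}

\section{A Refinement Algorithm}\label{Algorithm}
Let $e$ be the sum of the idempotents of the polygons which are not barriers. As $\nu$ permutes these polygons, $B=eAe$ is self-injective. It need not be connected. In this section we construct $\sG_B$ from $G$.

\subsection{Presenting modules on the graph}
For a germ $g$ of $G$, let $e_g$ be the idempotent of its polygon, and let $a_g\in e_gBe_{g\sigma}$ be the product of the elements $\alpha$ from $g$ up to the next surviving germ. At a fork we modify this. We let $e_f$ be the sum of the idempotents of the prongs, let $\varepsilon$ be one of them, and put
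\[
a_{\bar h}=\alpha_{h_1}+\alpha_{h_2},\qquad a_f=\alpha_{h_1\sigma}-c\,\alpha_{h_2\sigma},
\]
with $c\neq0$ chosen so that $a_{\bar h}a_f=0$. By Lemma~\ref{Structure}, a $B/\soc B$-module $M$ consists of spaces $Me_g=Me_{\bar g}$, idempotents $\varepsilon$ on the spaces $Me_f$, and maps $a_g$, subject to the following.
\begin{enumerate}[label=(R\arabic*)]
\item $a_{g\sigma^{-1}}a_{\bar g}=0$ for all $g$.
\item $a_ga_{g\sigma}\cdots a_{g\sigma^{N_g-1}}=0$ for all $g$, where for the germ $\bar h$ of a fork the product is read as $a_{\bar h}\varepsilon a_f$.
\end{enumerate}

The right annihilator of $a_{g\sigma^{-1}}$ in $e_gB$ is $a_{\bar g}B$. This is read off from the basis of paths. For $g=f$, note that $e_fB$ has dimension six, while $a_{\bar h}B$ and $a_fB$ have dimension three. Hence the modules $L_g=e_gB/a_{\bar g}B$ satisfy
\[
\Omega L_g\cong L_{g\gamma},\qquad H_g(M):=\underline{\Hom}(L_g,M)=\{m\in Me_g:ma_{\bar g}=0\}/Ma_{g\sigma^{-1}}.
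\]
Apart from the two new germs at each fork, $L_g=U_ge$. The remaining $L_g$ are first or second syzygies of these. So every $L_g$ is indecomposable and non-projective, $\Nak L_g\cong L_{g\nu^{-1}}$, and $\tau L_g\cong L_{g\omega}$.

\subsection{Refining filtrations}
Let $(X_i)$ be a family of vector spaces indexed by a set with an involution $*$. A \emph{decoration} consists of mutually inverse isomorphisms $X_i\cong X_{i^*}$ for $i\neq i^*$, and an idempotent endomorphism of $X_i$ for $i=i^*$. Morphisms are required to respect all filtrations and decorations present. An \emph{epivalence} is a full, dense, linear functor which reflects isomorphisms. It induces a bijection on isomorphism classes of indecomposables, and surjections on the spaces $\rad/\rad^2$.

\begin{lem}\label{Refine}
Let $S$ be a finite chain and $J$ a finite set with involution. Let $\mathcal U$ be the category of decorated families $(X_i)_{i\in J}$ with an $S$-indexed filtration on each $X_i$, no compatibility being required. Let $\mathcal V$ be the category of families $(W_{i,s})_{i\in J,s\in S}$ of $S$-filtered spaces with a decoration of $(\gr_rW_{i,s})$ for the involution $(i,s,r)\mapsto(i^*,r,s)$. There is an epivalence $\mathcal U\to\mathcal V$ with $W_{i,s}=\gr_sX_i$.
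\end{lem}
\begin{proof}
An indecomposable object of $\mathcal V$ has basis vectors of types $(i,s,r)$ and $(i^*,r,s)$, or a single basis vector if these types agree. Morphisms between indecomposables are spanned by identities and \emph{elementary maps}. An elementary map sends a basis vector of type $(i,s,r)$ to one of type $(i,s,r')$ with $r'<r$, and kills any other basis vector. Taking graded spaces reflects isomorphisms. So it suffices to define the functor, match the indecomposables and lift the elementary maps. We treat each orbit in $J$ separately.

If $i\ne i^*$, we have one space with two filtrations. Each induces a filtration on the graded pieces of the other, and the Zassenhaus lemma gives the decoration. The space is a direct sum of lines, one possible type for each pair $(s,r)$, and an elementary map lifts to an isomorphism of the underlying lines.

If $i=i^*$, we have a space $X$ with a filtration $F$ and an idempotent $\varepsilon$. Filter $\gr_sX$ by the images of
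\[
F_s\cap(F_r+\varepsilon F_r)\quad(r<s),\qquad F_s\cap\varepsilon^{-1}F_r\quad(r\ge s).
\]
For $s\le r$, the idempotent induces a natural map $\gr_r\gr_sX\to\gr_s\gr_rX$. The subspaces $\ker\varepsilon$, $\im\varepsilon$ and $F_s$ form a representation of a Dynkin quiver of type $D$. So $X$ is a direct sum of lines and of planes $E_{s,r}$, for $s<r$, with a basis $v,\varepsilon v$ whose members enter the filtration at $s$ and $r$ respectively. A line has type $(s,s)$, and $v,\varepsilon v$ have types $(s,r),(r,s)$. Thus the induced maps form a decoration and the indecomposables match.

Consider an elementary map from type $(s,r)$ to type $(s,r')$. If $r>s$, its source is $E_{s,r}$. Let $y$ be the target vector. Then $\varepsilon y\in F_{\max(s,r')}$ and $\max(s,r')<r$, so $v\mapsto y$, $\varepsilon v\mapsto\varepsilon y$ is a lift. If $r\le s$, the target is $E_{r',s}$, with basis $v',\varepsilon v'$, and the source $X$ equals $F_sX$. Let $\phi\colon X\to\gr_sX=K$ be the projection. The map
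\[
x\mapsto(\phi(\varepsilon x)-\phi(x))\,v'+\phi(x)\,\varepsilon v'
\]
commutes with $\varepsilon$ and sends $\ker\phi$ into $F_{r'}$. As $r'<r$, it is a lift.
\end{proof}

Order the words starting at $g$ lexicographically by their sequences $(\epsilon_1,\dots,\epsilon_n,0)$. Let $\mathcal H$ be the category of families $(H_g)$ of finite dimensional spaces, where $H_g$ is filtered by the strings starting at $g$ and the graded pieces $(H_w)$ are decorated with respect to inversion. For a band $b$, let $K_b$ be $K[t,t^{-1}]$ if $b$ is not symmetric, and the algebra freely generated by two idempotents if it is.

\begin{prop}\label{Classify}
There is an epivalence $\Phi\colon\md(B/\soc B)\to\mathcal H\oplus\bigoplus_b\md K_b$ whose first component has underlying spaces $H_g(M)$. If $\Phi M\in\mathcal H$, then $\sum_g\dim Me_g=\sum_w(|w|+1)\dim H_w$.
\end{prop}
\begin{proof}
Let $\mathcal S_n$ be the category of the following data.
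\begin{itemize}
\item A decorated family $(X_w)$ indexed by the words of length $n$, and a filtration of each $X_w$ with successive pieces $X_w^{-1},X_w^0,X_w^{1}$.
\item A decoration of the family $X_{w\gamma^{\pm1}\iota}:=X_w^{\pm1}$, indexed by the words of length $n+1$.
\item Spaces $H_g$ filtered by the words of length at most $n$ starting at $g$, a decoration of the pieces $H_u$ with $|u|<n$, and isomorphisms $H_w\cong X^0_{w^{-1}}$ for $|w|=n$.
\end{itemize}
The representations satisfying (R1) form a category equivalent to $\mathcal S_0$. Namely, to the word $\iota$ ending at $g$ we attach $\im a_{g\sigma^{-1}}\subseteq\ker a_{\bar g}\subseteq Me_g$. The second decoration consists of the isomorphisms between coimages and images, and $H_g=H_g(M)$.

Apply Lemma~\ref{Refine} to the first item. The other items involve only its graded pieces, so we obtain an epivalence on $\mathcal S_n$. Each $X_w^s$ now has a filtration, indexed by the three ways of extending or terminating $w$ on the left. For a word $v$ of length $n+1$, take the filtered space $X_{v^{-1}}$ as the new $X_v$. Use the filtration of $X^0_{w^{-1}}\cong H_w$ to refine that of $H_g$. The decoration supplied by the lemma falls into three parts, according as both, neither or just one of $s,r$ is non-zero. These are the decoration for words of length $n+2$, the decoration of the $H_w$ with $|w|=n$, and the isomorphisms $H_v\cong X^0_{v^{-1}}$. Thus we have an epivalence $\mathcal S_n\to\mathcal S_{n+1}$ which preserves the spaces $H_g$.

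Follow a fixed object through these functors. At step $n$, the number $\sum_{|w|=n}\dim X_w$ drops by $\sum_{|w|=n}\dim X_w^0$. So for large $n$ all $X^0_w$ vanish, and the $H$-part splits off and no longer changes. From then on, every word in $\Sigma_n=\{w:|w|=n,\ X_w\ne0\}$ has a right extension in $\Sigma_{n+1}$, and every word in $\Sigma_{n+1}$ arises in this way. As $|\Sigma_n|$ is bounded, the extension is eventually unique. By inversion the same holds on the left. Hence, for large $n$, the set $\Sigma_n$ consists of the subwords of length $n$ of finitely many periodic words and their inverses.

Take $n$ large enough to separate these periodic words and the positions in them. The part belonging to a non-symmetric word is then a cycle of isomorphisms. The part belonging to a symmetric word is a chain of isomorphisms with an idempotent at each end, one for each of its two classes of reflections. These are modules over the stated algebras, and further steps only reindex them. Since any two objects stabilise at a common step, and any object of the limiting category can be regarded as an object of some $\mathcal S_n$, the limit is an epivalence.

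It remains to impose (R2). For the direct word $w=(\iota\gamma)^k\iota$ starting at $g$, with $k\le N_g$, the space $X_w$ is the image of $a_g\cdots a_{g\sigma^{k-1}}$. Indeed, images are the lowest steps of the filtrations, so by induction the top piece of $X_w$ is its quotient by the kernel of the next map $a$. At a fork the piece in question is $\im a_{\bar h}/(\im a_{\bar h}\cap\varepsilon^{-1}\ker a_f)$, which is the image of $a_{\bar h}\varepsilon a_f$. Also $X_w\neq0$ exactly when $w$ is a subword of a word in the final support. So (R2) says that this support consists of strings and bands. The dimension formula follows by adding up the drops at each step.
\end{proof}

For a string $w\neq w^{-1}$ there is one indecomposable object of $\mathcal H$ supported on $\{w,w^{-1}\}$. For $w=w^{-1}$ there are two, each of dimension one. There are no others. Let $M(w)$ be the corresponding module, or the direct sum of the two corresponding modules. If $X$ is an indecomposable summand of $M(w)$, then $H_g(X)\ne0$ exactly when $g$ is an end of $w$. The $\tau$-invariant function
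\[
d(X)=\sum_g\dim H_g(X)
\]
takes the value $2$ on every $M(w)$ and vanishes on the modules belonging to bands.

The identity of $L_g$ generates the functor $H_g$, so it is non-zero in the graded piece of the largest string starting at $g$, which is $\mu_g$. As $N_f=2$, we never have $\mu_g=\mu_g^{-1}$. Therefore $L_g\cong M(\mu_g)$.

\subsection{Hooks and cohooks}
The point of the groupoid is that a hook and a cohook are inverse to each other in it:
\begin{equation}\label{hook}
\gamma^{-1}\mu=\omega^{-1},\qquad\gamma\mu^{-1}=\omega .
\end{equation}

\begin{lem}\label{Pred}
Let $w$ be a string. If $w$ is not of the form $\mu^{-1}$, then $w\omega^{-1}$ is a string and immediately precedes $w$ among the strings with the same source. If $w$ is not of the form $\mu$, then $w\omega$ is a string and immediately follows $w$.
\end{lem}
\begin{proof}
If $w\gamma^{-1}\iota$ is a string, the predecessor of $w$ is $w\gamma^{-1}\mu$. Otherwise $w$ ends with some $\mu^{-1}$. Then $w=\mu^{-1}$, or $w=w_0\gamma\mu^{-1}$ and the predecessor is $w_0$. Now use \eqref{hook}. The second statement follows by exchanging the signs.
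\end{proof}

\begin{prop}\label{Arrows}
The arrows of $\sG_B$ starting at modules with $d>0$ are the following: one arrow $X\to X'$ for each string $w$ not of the form $\mu^{-1}$, each indecomposable summand $X$ of $M(w)$ and each indecomposable summand $X'$ of $M(w\omega^{-1})$.
\end{prop}
\begin{proof}
The radical of $\mathcal H$ is spanned by the elementary maps $H_w\to H_{w'}$ with $w'<w$. Those with $w',w$ consecutive form a basis modulo its square. By Proposition~\ref{Classify} and Lemma~\ref{Pred}, the listed arrows exist, with at least the stated multiplicities.

Let $X\to E\to\tau^{-1}X\to$ be an Auslander-Reiten triangle, and let $m$ be the number of germs $g$ with $L_g\cong X$. By \eqref{defect}, $d(E)=2d(X)-2m$. The module $X$ belongs to $d(X)$ strings, of which $m$ have the form $\mu^{-1}$. So the listed arrows already contribute $2(d(X)-m)$ to $d(E)$. Since $d$ is positive on the whole component, $E$ has no further summands.
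\end{proof}

\section{Components of Finite Complexity}\label{Components}
\subsection{Dynkin and Euclidean stars}
For symmetric stars with three arms, compare \cite[Section 7]{D2}.

\begin{prop}\label{Stars}
Let $A$ be a star of type $\Delta$. If $\Delta$ is Dynkin, then $A$ is representation-finite. If $\Delta$ is Euclidean, then $\sG_A$ consists of finitely many components $\Z\Delta$ and finitely many $\mathbb P^1(K)$-families of tubes, each family having the ranks of the regular tubes of $K\Delta$.
\end{prop}
\begin{proof}
Let $x$ be the barrier. The recursion defining its arms gives a rooted tree $Y$ with root $x$. A germ $h$ carrying an arm contributes an ordered group of siblings, namely the edges of $h\sigma,\dots,h\sigma^{N_h-1}$, as children of the polygon of $h$. Define a quiver on $Y$ by drawing a path from each parent through each of its groups of children. Let $C$ be its path algebra modulo the paths not contained in one of these.

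The repetitive category $\widehat C$ has objects $\Z\times Y$, with a connecting arrow from the last sibling of each group to the parent at the next level. The map $(n,y)\mapsto y\nu^n$ extends to a covering of bound quivers $\widehat C\to A$. Here the scalars in the socle relations are absorbed by rescaling the connecting arrows, working outwards from $x$. The quiver of $C$ is a tree, so $\widehat C$ is simply connected and the covering is Galois. Its group acts freely by translations on $\Z\times\{x\}$, and so is infinite cyclic.

For $y\in Y$ with ancestors $x=y_0,y_1,\dots,y_r=y$, let $Q_y$ be the complex of projective $C$-modules $P(y_r)\to\dots\to P(y_0)$, ending in degree zero. These complexes generate the perfect derived category. The space $\Hom(P(y),P(y'))$ is $K$ if $y'$ is $y$, its parent or an earlier sibling, and is zero otherwise. So the Hom complex from $Q_y$ to $Q_{y'}$ lies in degrees $0$ and $1$. Let $j$ be maximal with $y_j=y_j'$. Degree $0$ has coordinates $c_0,\dots,c_j$, and also $c_{j+1}$ if $y'_{j+1}$ is an earlier sibling of $y_{j+1}$. The differential has coordinates $c_i-c_{i+1}$ for $i\le\min(j,r-1)$, where a missing $c_{j+1}$ is read as zero. It is surjective. Its kernel is $K$ if $j=r$ or $c_{j+1}$ is present, and is zero otherwise.

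The resulting maps order each arm linearly, starting from $x$, and there are none between different arms. Their composites are non-zero, since each is the identity on $P(x)$. Thus $\bigoplus Q_y$ is a tilting complex with endomorphism algebra $K\Delta$. So $A$ is the orbit algebra, under an admissible infinite cyclic group, of the repetitive category of an algebra derived equivalent to $K\Delta$. For such algebras the stated conclusions are known (\cite{Happel}, \cite{ANS}, \cite{Sk}).
\end{proof}

\subsection{Recognising arms}
For an indecomposable non-projective $A$-module $Z$, define $E(Z)$ by the Auslander-Reiten triangle
\begin{equation}\label{AR}
\Omega Z\to E(Z)\to\Nak^{-1}\Omega^{-1}Z\to.
\end{equation}
Then $E(S(x))=\bigoplus_{h\in x}V_h$. If $Z'$ is an indecomposable summand of $E(Z)$, then $\Nak^{-1}Z$ is a summand of $E(Z')$. In this subsection, \emph{orbit} means orbit under $\Omega$ and $\Nak$, and $\equiv$ denotes isomorphism up to a power of $\Nak$.

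\begin{lem}\label{Arm}
Let $h\in x$ and $k\geq0$. Suppose there are modules $Z_0=S(x)$, $Z_1=V_h,\dots,Z_{k+1}=0$ such that $Z_0,\dots,Z_k$ are indecomposable, non-projective and in distinct orbits, and
\[
E(Z_j)\cong\Nak^{-1}Z_{j-1}\oplus Z_{j+1}\qquad(1\le j\le k).
\]
Call a polygon $y$, and the module $S(y)$, \emph{inner} if $S(y)$ lies in the orbit of one of $Z_1,\dots,Z_k$. Then $h$ carries an arm of size $k$, all of whose edges are inner.
\end{lem}
\begin{proof}
We use induction on $k$. If $k=0$ then $V_h=0$ and $h$ is truncated. Let $k\ge1$ and put $Y_i=\Omega^iU_{h\sigma}$.

\emph{Step 1: cones.} The irreducible morphisms $\rad P(x)\to V_h$ and $V_h\to P(x)/\soc P(x)$ have cones $U_h$ and $\Omega^{-1}U_{h\sigma}$. The triangle \eqref{AR} for $Z_j$ is a homotopy cartesian square, one side of which may be any prescribed irreducible morphism. Parallel sides have isomorphic cones. We thus obtain, for $0\le j\le k$, morphisms
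\[
\Omega Z_j\to Z_{j+1},\qquad Z_{j+1}\to\Nak^{-1}\Omega^{-1}Z_j,
\]
whose cones are $\equiv\Omega^{-j}U_h$ and $\equiv Y_{j-1}$ respectively. Taking $j=k$ gives $Z_k\equiv Y_k$ and $U_h\equiv Y_{2k}$.

The first family of triangles now shows that $V_h=Z_1$ is an iterated extension, in the stable category, of twists by powers of $\Nak$ of $Y_1,Y_3,\dots,Y_{2k-1}$. A triangle comes from a short exact sequence in which only the middle term acquires a projective summand. So every composition factor of $V_h$ occurs in one of these twists.

\emph{Step 2: socles.} Let $R$ be the sum of the simple modules which are not inner, and put $s=[R,-]$. This function is $\Nak$-invariant. On a module without projective summands it counts the summands of the socle which are not inner. By \eqref{defect}, it is additive on all shifts of the triangles \eqref{AR} for $Z_1,\dots,Z_k$. Descending induction on $j$, applied to all shifts at once, gives
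\[
s(Z_j)=s(Y_j)+s(Y_{j+2})+\dots+s(Y_{2k-j})\qquad(0\le j\le k).
\]
We have $s(Z_0)=1=s(Y_0)$, so $s$ vanishes on $Y_2,Y_4,\dots,Y_{2k}$. As $\soc V_h=\soc U_h$, we get $s(Z_1)=s(Y_{2k})=0$. Hence $s$ also vanishes on $Y_1,Y_3,\dots,Y_{2k-1}$. Since $\tp Y_i\equiv\soc Y_{i+1}$, the tops of $Y_0,\dots,Y_{2k-1}$ are sums of inner modules. The top of $Y_{2k}$ is not inner.

\emph{Step 3: the walk.} If $y$ is inner, then $E(S(y))$ has at most two summands, so $y$ is an edge. Applying the induction hypothesis to a shift of $Z_j,\dots,Z_{k+1}$, one germ of $y$ carries an arm whose edges are inner.

Let $n\geq1$ be minimal such that the polygon of $h\sigma^n$ is not inner. Then $n\le N_h$. For $0<j<n$, the germ $h\sigma^j$ cannot carry an arm with inner edges, as that arm would contain $x\nu$. So the opposite germ carries such an arm, of size $k_j$ say. Put $k'=\sum_{0<j<n}(k_j+1)$. By \eqref{armwalk}, the germs $h\sigma\gamma^i$ lie in inner edges for $0\le i<2k'$, and $h\sigma\gamma^{2k'}=h\sigma^n\nu^{k'}$ does not. Since $Y_i\cong U_{h\sigma\gamma^i}$ for $i\le2k'$, Step 2 gives $k'=k$.

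For odd $i<2k$, the germ $h\sigma\gamma^i$ lies at a vertex of one of these arms, and all polygons at such a vertex are inner. So all composition factors of $Y_i$ are inner. By Step 1 the same holds for $V_h$. Therefore $n=N_h$, which proves the lemma.
\end{proof}

\subsection{Barriers and growth}
A finite tree has spectral radius at most $2$ if and only if it is Dynkin or Euclidean (\cite{Smith}). Otherwise its spectral radius is at least $\lambda_0^{1/2}+\lambda_0^{-1/2}$, with equality for the star $T_{1,2,6}$ with branches of lengths $1,2,6$ (\cite[Section 1]{MS}).

\begin{prop}\label{Growth}
Suppose $A$ is not a Dynkin or Euclidean star. Let $x$ be a barrier and $M$ an indecomposable non-projective module. Then either $[\Omega^iM,S(x)]=0$ for all large $i$, or $M$ satisfies Theorem~\ref{Gap}(iii).
\end{prop}
\begin{proof}
Build a rooted tree $T$ whose nodes $t$ are labelled by indecomposable modules $Z_t$. The root is labelled by $S(x)$ and its children by the modules $V_h$, for $h\in x$. If a node has label $Z'$ and its parent has label $Z$, its children are labelled by the indecomposable summands of a complement to $\Nak^{-1}Z$ in $E(Z')$.

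Suppose the branch at $V_h$ is a finite path, with labels $Z_1,\dots,Z_k$. Then $j$ is the least number of applications of $E$ leading from $Z_j$ to a summand $Z$ for which $E(Z)$ has at least three summands. This number is constant on orbits, so Lemma~\ref{Arm} applies and $h$ carries an arm of size $k$.

Suppose every finite subtree of $T$ has spectral radius at most $2$. The root has degree at least three. So either $T$ is a Dynkin or Euclidean star centred at the root, or the root has degree three and is adjacent to two leaves. By the previous paragraph, $A$ is then a Dynkin or Euclidean star, or $x$ is a fork. Both are excluded.

Hence some finite subtree $T'$ containing the root has spectral radius $\lambda+\lambda^{-1}$, with $\lambda\ge\lambda_0^{1/2}$. Let $(p_t)$ be a positive eigenvector. A power of $\Nak$ fixing $Z$ permutes the summands of $E(Z)$, so some $\Nak^r$ with $r>0$ fixes all labels of $T'$. Put
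\[
F_i=\sum_{t\in T'}\sum_{j=0}^{r-1}p_t\,[\Omega^iM,\Nak^jZ_t].
\]
The triangles \eqref{AR} give $F_{i+1}+F_{i-1}\ge(\lambda+\lambda^{-1})F_i$, that is,
\[
F_{i+1}-\lambda^{-1}F_i\ \ge\ \lambda\,(F_i-\lambda^{-1}F_{i-1}).
\]
If the right hand side is ever positive, then $F_i$ eventually exceeds a positive multiple of $\lambda^i$. This gives (iii), because $F_i=O(\dim\Omega^iM)$ and $\dim\tau^nM=\dim\Omega^{2n}M$. Otherwise $F_i$ tends to zero. Its non-zero values are at least $\min p_t$, so $F_i=0$ for large $i$.
\end{proof}

Let $\mathcal C\subseteq\underline{\md}\,A$ consist of the modules $M$ with $[\Omega^iM,S(x)]=0$ for all barriers $x$ and all large $i$. Let $\mathcal C'\subseteq\underline{\md}\,B$ consist of the modules on which $H_g$ vanishes for every germ $g$ that is not closed. Both are thick subcategories stable under $\tau$, so their indecomposables form unions of components.

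\begin{prop}\label{Restrict}
The functor $M\mapsto Me$ is a triangle equivalence $\mathcal C\to\mathcal C'$. It identifies their components, and preserves the number of summands in each term of a minimal projective resolution.
\end{prop}
\begin{proof}
The functor $X\mapsto Xe$ identifies complexes over $\operatorname{add}eA$ with complexes of projective $B$-modules, and respects homotopies and minimality. As $A$ is an injective cogenerator, $X$ is exact if and only if
\[
\Hom_A(X,P(x))=\Hom_B(Xe,P(x)e)
\]
is exact for every $x$. For the polygons which are not barriers, this says that $Xe$ is exact, and hence is a complete resolution of a $B$-module $M'$.

For a barrier we have $P(x)e=\bigoplus_{h\in x}V_he$. Here $V_he$ is zero or is $L_g$, where $g$ is the first surviving germ after $h$. The germs $g$ that occur are exactly the blocked ones. So the remaining condition is that $[M',\Omega^iL_g]=0$ for all blocked $g$ and all $i$. By Serre duality this means $M'\in\mathcal C'$. Thus $\mathcal C'$ is equivalent to the category of $A$-modules with a complete resolution in $\operatorname{add}eA$.

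It remains to see that every $M\in\mathcal C$ has such a resolution. Passing to a syzygy, we may assume its projective resolution lies in $\operatorname{add}eA$. The displayed formula gives $\Ext_B^i(Me,L_g)=0$ for $i>0$ and $g$ blocked. As $L_g$ is $\Omega$-periodic, $Me\in\mathcal C'$. The complete resolution of $Me$ therefore lifts to one of $M$.
\end{proof}

\subsection{Tubes and links}
\begin{proof}[Proof of Theorem~\ref{Main}]
By Propositions~\ref{Stars} and~\ref{Growth}, every module of finite complexity lies in $\mathcal C$. By Proposition~\ref{Restrict} we may work in $\mathcal C'$. Its indecomposables are the modules belonging to bands and the summands of the $M(w)$ with $w$ closed.

These lie in representation-infinite blocks of $B$. This is clear if $B=A$. Otherwise, as $A$ is connected, each block has a blocked germ $g$, and $L_g\notin\mathcal C'$. A representation-finite block has only one component, and so does not meet $\mathcal C'$. Thus every periodic component in $\mathcal C'$ is a tube.

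(a) If $g$ is closed, then so is $\mu_g$, and $L_g$ lies in a tube in $\mathcal C'$. Let $E$ and $m\geq1$ be as in the proof of Proposition~\ref{Arrows} for $X=L_g$. Then $d(E)=4-2m$. The summand of $E$ of larger quasi-length has $d\ge2$, and $d$ is positive on the tube. So $E$ is indecomposable and $m=1$. Hence the $L_g$ with $g$ closed are pairwise non-isomorphic and lie at the mouths of their tubes. Since $\tau L_g\cong L_{g\omega}$, these tubes are as stated.

By Lemma~\ref{Pred} and Proposition~\ref{Arrows}, multiplying a string other than $\mu^{\pm1}$ by $\omega^{\pm1}$, on either side, gives a string in the same component. So a closed string whose class contains some $\mu_g$ belongs to one of these tubes.

(b) Every other closed string $w$ belongs to a link. All the morphisms $w_{ij}=\omega^iw\omega^{-j}$ are then strings. By Proposition~\ref{Arrows}, the summands of the $M(w_{ij})$ form one whole component $\Theta$, whose arrows increase $i$ or $j$ by one. Distinct links give distinct components by Lemma~\ref{Normal}.

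The function $d$ is positive, bounded and additive on $\Theta$. A positive additive function on a tube is unbounded, so $\Theta$ is non-periodic and has no oriented cycles. Hence $\Lambda$ contains no non-zero $(i,j)$ with $i,j\ge0$. It is therefore zero or $\Z(p,-q)$ with $p,q>0$. If $w^{-1}$ is not among the $w_{ij}$, then $\Theta$ is the grid $\Z^2/\Lambda$, which gives the first row of the table.

Suppose $w^{-1}=w_{ab}$. Then $w_{ij}^{-1}=w_{j+a,i+b}$. Inverting twice gives $(a+b,a+b)\in\Lambda$, so $b=-a$. Replacing $w$ by $w_{a0}$, we may assume $w_{ij}^{-1}=w_{ji}$. In particular $p=q$ if $\Lambda\ne0$. The strings equal to their inverses are those with $i=j$ if $\Lambda=0$, and those with $i\equiv j\pmod p$ otherwise. So $\Theta$ is obtained from the half-plane $i\geq j$, or from the strip $0\le i-j\le p$, by doubling the boundary vertices. This gives the second row.

In all cases the length of a string changes by a bounded amount along an arrow. By the dimension formula in Proposition~\ref{Classify}, $\dim\tau^nX=O(n)$ for $X\in\Theta$. These dimensions are unbounded, as there are only finitely many strings of each length. By Proposition~\ref{Restrict}, the same holds over $A$.

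(c) The quiver of $\md K[t,t^{-1}]$ consists of tubes of rank one indexed by $K\setminus\{0\}$. A space with two idempotents is a space with two pairs of complementary subspaces. These are the regular representations of the four subspace quiver with no summand in one particular tube of rank two (see \cite{Ringel}). So the quivers of the categories $\md K_b$ consist of the tubes listed in (c). Call these the \emph{model tubes}.

By Proposition~\ref{Classify}, a component $\Theta$ on which $d$ vanishes is partitioned by model tubes, each of which is a subquiver. It has an oriented cycle, so it is a tube. All but finitely many vertices of a model tube already have two incoming and two outgoing arrows. So only finitely many further arrows of $\Theta$ meet it. Removing finitely many arrows from a tube leaves only one infinite connected part. Hence $\Theta$ contains a single model tube and agrees with it away from finitely many arrows. In particular their ranks are equal.
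\end{proof}

\begin{proof}[Proof of Theorem~\ref{Gap}]
We may assume the algebra is connected. In finite representation type every module satisfies (i). For a Euclidean star, use Proposition~\ref{Stars}. In a component $\Z\Delta$, dimensions are additive on all but finitely many meshes. So along $\tau$-orbits they are eventually governed by the Euclidean Coxeter transformation, and are $O(n)$. They are unbounded, since otherwise dimensions would be bounded on a left-infinite part of $\Z\Delta$, contrary to the Harada-Sai lemma. In all other cases, a module outside $\mathcal C$ satisfies (iii) by Proposition~\ref{Growth}, and a module in $\mathcal C$ satisfies (i) or (ii) by the preceding proof.

For sharpness, take the symmetric algebra with radical cube zero whose quiver is the double of $T_{1,2,6}$, in which all paths of length two from a vertex to itself are equal and the other paths of length two vanish. It is special multiserial, and $E(S(y))$ is the sum of the simple modules at the neighbours of $y$. In the proof of Proposition~\ref{Growth} we may thus take $T'=T=T_{1,2,6}$, labelled by all the simple modules, and $\lambda=\lambda_0^{1/2}$. Then $F_i$ is comparable to $\dim\Omega^iM$ and never vanishes, so it grows exponentially. Hence $\Omega^iM$ is not simple for large $i$, and \eqref{defect} gives $F_{i+1}+F_{i-1}=(\lambda+\lambda^{-1})F_i$ for large $i$. So $\dim\tau^nM=O(\lambda_0^n)$.
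\end{proof}

\subsection{Brauer graph algebras}
\begin{proof}[Proof of Corollary~\ref{BGA}]
Here $G$ is the Brauer graph, $\nu$ fixes every germ, and $\mathcal C=\underline{\md}\,A$. The morphisms of $\Pi$ modulo $\nu$ are the orbits of ordered pairs $(a,b)$ of germs of $\widetilde G$ under deck transformations. By Lemma~\ref{Normal}, the strings correspond to the pairs of opposite colours. Inversion exchanges $a$ and $b$, and multiplication by $\omega$ moves one of them along its double-stepped walk. The strings $\mu^{\pm1}$ are the pairs $(a,a\gamma^{\mp1})$. So the links correspond to the stated pairs of walks, and Theorem~\ref{Main} applies.
\end{proof}

\begin{exam}
Take a Brauer graph which is not a Brauer tree, and choose a germ $g$. Add a polygon with three germs, one inserted immediately before $g$ and the other two at new vertices of valency one and multiplicity two. This polygon is a barrier, $B$ is the original Brauer graph algebra, and $g$ is the only blocked germ. The non-periodic components of finite complexity correspond to those pairs in Corollary~\ref{BGA} in which neither walk lies over the Green walk of $g$.
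\end{exam}

\subsection{The locations of simple modules}
\begin{proof}[Proof of Corollary~\ref{Simples}]
Modules in $\mathcal C$ have complete resolutions in $\operatorname{add}eA$, so the simple module of a barrier is not in $\mathcal C$. Let $x$ be any other polygon. Then $S(x)e$ is a summand of $M(\iota)$, for the word $\iota$ at $x$. It lies in $\mathcal C'$ exactly when both ends of this word are closed. In that case its preimage in $\mathcal C$ has no barrier in its top or socle, and has only one composition factor that is not a barrier. So the preimage is $S(x)$. This proves the first statement.

Suppose $S(x)$ lies in a tube. Then $E(S(x))$ has at most two summands, so $x$ is an edge. It is not a prong, since then $E(S(x))$ would be the simple module of a fork, whose triangle has three middle terms. The functors $\Omega$ and $\Nak$ preserve quasi-length. So Lemma~\ref{Arm} applies to the sequence descending from $S(x)$ to the mouth, and a germ of $x$ carries an arm.

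Conversely, suppose $x$ is an edge other than a prong, and $h\in x$ carries an arm of size $k$. The arm is unchanged in $G$. The computation giving \eqref{armwalk} uses only the relations of $\Pi$, so $\sigma\omega^k=\nu$ as morphisms starting at $h$. Therefore $\iota=\sigma\gamma^{-1}=\mu_h\omega^{-k}$, and $S(x)$ lies in a tube of Theorem~\ref{Main}(a).
\end{proof}

\begin{exam}
Consider a loop $\alpha$ at $x$ and arrows $\beta_i\colon x\to y_i$, $\delta_i\colon y_i\to x$ for $i=1,2$. Impose $\alpha^m=\beta_1\delta_1=\beta_2\delta_2$, where $m\geq2$, and $\alpha\beta_i=\delta_i\alpha=\delta_i\beta_i=0$. This algebra is self-injective but not symmetric, as $\nu$ exchanges $y_1$ and $y_2$. The polygon $x$ is a fork, and $\gamma$ permutes the three germs of $G$ cyclically. So there is one tube of type (a), and it has rank three. The modules $S(y_1)$ and $S(y_2)$ are the two summands of $M(\iota)$ at the germ $f$. They lie in a common non-periodic component from the second row of the table.
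\end{exam}

\end{document}
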